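\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\AS}{{\mathfrak S}}
\newcommand{\BS}{{\mathfrak B}}
\newcommand{\CS}{{\mathfrak C}}
\newcommand{\DS}{{\mathfrak D}}
\newcommand{\X}{{\mathfrak X}}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\om}{\varpi}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\lequ}{\leqslant}
\newcommand{\gequ}{\geqslant}

\begin{document}

\title[A Short Proof of the Kresch--Tamvakis Formula]
{A Short Proof of the Kresch--Tamvakis Formula\\
for Lagrangian Degeneracy Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

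\begin{abstract}
We give an elementary proof of the formula of Kresch and Tamvakis for
the maximal Grassmannian double Schubert polynomials of types $B$, $C$
and $D$, as an exact identity of polynomials. The $\wt{Q}$-polynomials
are collected into one element of an exterior algebra, which the
symplectic divided difference multiplies by a linear form. The formula
then follows by sorting a signed permutation, one entry at a time. The
same computation proves the positivity theorem in type $C$ and
identifies the classes of Lagrangian degeneracy loci.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

\noindent
The determinantal formula of Kempf and Laksov \cite{KL} computes the
class of the locus where a subbundle meets a flag of subbundles in
prescribed dimensions. Fulton and Pragacz \cite[Section 9.5]{FP} asked
for its symplectic and orthogonal counterparts. Kresch and Tamvakis
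\cite{KT} answered the question by constructing polynomials
$\CS_w(X,Y)$ which represent the symplectic degeneracy loci, and
evaluating them when $w$ is a maximal Grassmannian element $w_\la$.
Their main result \cite[Theorem 1 and Corollary 4]{KT} writes
$\CS_{w_\la}(X,Y)$, and hence the class of a Lagrangian degeneracy
locus, as a signed sum. Each term is a determinant times two of the
$\wt{Q}$-polynomials of Pragacz and Ratajski \cite{PR}. The purpose of
this note is to prove that formula directly from the definitions.

The proof in \cite{KT} is the only one known to us. It factors
$w_\la^{-1}w_0$ into three parts, uses the product formula for dominant
Schubert polynomials, and then appeals to the operator calculus of
Lascoux and Pragacz \cite[Theorem 5.1 and Lemma 5.10]{LP1}, which
carries most of the weight. In type $D$ it requires the main theorem
of \cite{LP2}, obtained there by computations with vertex operators.
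There is another formula for the same loci, the Pfaffian of Kazarian
\cite{Ka} (see also \cite{I}), for which Anderson and Fulton \cite{AF}
have given a short geometric proof. That formula is an equality in the
Chow ring. It does not yield the theorem of \cite{KT}, which holds in
$\Z[X,Y]$ with no relations imposed.

We work with the generating element
$\Omega=\sum_\la\wt{Q}_\la(X)\,\xi_\la$ of an exterior algebra. The
argument rests on two observations.

\medskip
\noindent
(i) (Sign change) We have $\partial_0\Omega=a\,\Omega$ for an explicit
linear form $a$. Since $\Omega$ is essentially an exponential, this has
to be checked only for partitions with at most two parts.

\medskip
\noindent
(ii) (Sorting) One can pass from $w_0$ to $w_\la$ by putting the
entries $\pm1,\ldots,\pm n$ in place, in this order. Each step removes
one row from the staircase factor of $\CS_{w_0}$, and each step which
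changes a sign multiplies $\Omega$ by a linear form $\theta_r$
depending only on $Y$.

\medskip
\noindent
The outcome is the equation
\[
\CS_{w_\la}(X,Y)=\langle\,\theta_{\la'_k}\cdots\theta_{\la'_1}\,
\Omega\,\rangle,
\]
where $\langle\ \rangle$ is a fixed linear functional. Multiplying out
produces the determinants and the signs of \cite{KT}. No earlier result
on $\wt{Q}$-polynomials or Schubert polynomials is assumed. Sorting in
a different order proves the positivity theorem \cite[Theorem 2]{KT},
and (i) gives the vanishing property which ties the polynomials to
geometry. For type $D$ one replaces $\partial_0$ by the reflection
$s_0$.

Several of the ingredients have appeared before. Pfaffians are
classically the coefficients of the exponential of a $2$-form, as in
the theory of pure spinors \cite{C}. The two-part case of (i) is in
\cite[Section 2.3]{KT1}. The general case is equivalent to
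\cite[Proposition 7]{KT}, proved in \cite[Appendix]{KT2}, which serves
in \cite{KT} only to compare two type $D$ formulas. The operator
$\partial_{n-1}\cdots\partial_1\partial_0$ comes from \cite{LP1}, and
our Proposition \ref{step} is a relative of the two results from that
paper mentioned above (we refer to \cite{LP1} as it is quoted in
\cite{KT} and \cite{LP2}). The reduction of type $D$ operators to those
of type $B$, and the use of an extra zero part, go back to \cite{LP2}.
Our contribution is the short proof of (i) and the recursion (ii),
which together replace the operator calculus.

Section \ref{A} treats type $C$; the proof of the main formula is
complete at the end of the proof of Theorem \ref{mgras}. Degeneracy
loci are the subject of Section \ref{dl}, and the orthogonal groups of
Section \ref{orth}.

\section{Type $C$ double Schubert polynomials}
\label{A}

\subsection{Initial definitions}
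\label{defs}
Let $X=(x_1,\ldots,x_n)$, $Y_m=(y_1,\ldots,y_m)$ and $Y=Y_n$. Denote by
$\D_n$ the set of strict partitions with parts in $\{1,\ldots,n\}$, and
put $\rho_n=(n,\ldots,1)$. A partition $\la\in\D_n$ has length
$\ell(\la)$, weight $|\la|$ and complement $\la'=\rho_n\ssm\la$. The
symbols $\cup$, $\cap$, $\ssm$ refer to sets of parts, while
$\be\supset\mu$ means that $\be_i\gequ\mu_i$ for all $i$. The signs in
\cite{KT} are governed by the numbers
\[
e(\al,\be)=\#\{(i,j)\mid \al_i>\be_j\}
\qquad\text{and}\qquad
e(\la)=e(\la,\la')=|\la|-\binom{\ell(\la)+1}{2}.
\]

Let $e_i$ be the $i$-th elementary symmetric polynomial, and for
$i>j\gequ0$ set
\[
\wt{Q}_{i,j}=e_ie_j+2\sum_{k=1}^{j}(-1)^ke_{i+k}e_{j-k}.
\]
Then $\wt{Q}_\la$ is the Pfaffian of $(\wt{Q}_{\la_i,\la_j})_{i<j}$,
with a zero part appended to $\la$ when $\ell(\la)$ is odd, and
$\wt{Q}(X,Y)=\sum_{\la\in\D_n}\wt{Q}_\la(X)\wt{Q}_{\la'}(Y)$.

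The Weyl group $W_n$ consists of the signed permutations
$w=(w_1,\ldots,w_n)$, where we write $\ov{r}$ for $-r$. Right
multiplication by $s_i$, $i\gequ1$, exchanges $w_i$ and $w_{i+1}$, and
lowers the length exactly when $w_i>w_{i+1}$. Right multiplication by
$s_0$ changes the sign of $w_1$, and lowers the length exactly when
$w_1<0$. The longest element is $w_0=(\ov1,\ldots,\ov{n})$. For
$\la\in\D_n$, the \emph{maximal Grassmannian element} $w_\la$ is the
increasing signed permutation whose negative entries are the
$\ov{\la}_i$.

On polynomials, $s_i$ exchanges $x_i$ and $x_{i+1}$, and $s_0$ changes
the sign of $x_1$. Put
\[
\partial_0f=\frac{f-s_0f}{2x_1},\qquad
\partial_if=\frac{f-s_if}{x_{i+1}-x_i}\quad(i\gequ1),\qquad
\Delta_m=\prod_{i+j\lequ m}(y_j-x_i).
\]
These operators are called $\partial'_i$ in \cite{KT}. Composing them
along a reduced word for $w$ gives an operator $\partial_w$, and the
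\emph{type $C$ double Schubert polynomials} of
\cite[Definition 1]{KT} are
\[
\CS_w(X,Y)=\partial_{w^{-1}w_0}\bigl(\Delta_n\,\wt{Q}(X,Y)\bigr).
\]
In particular,
\begin{equation}
\label{rec}
\CS_{ws_i}=\partial_i\CS_w\qquad\text{whenever }\ \ell(ws_i)<\ell(w).
\end{equation}

Let $\Lambda$ be the exterior algebra over $\Q[X,Y]$ with generators
$\xi_1,\ldots,\xi_n$. The $s_i$ and $\partial_i$ act on $\Lambda$
through the coefficients. The monomials
$\xi_\la=\xi_{\la_1}\xi_{\la_2}\cdots$, $\la\in\D_n$, form a basis, and
\begin{equation}
\label{sign}
\xi_\be\,\xi_\al=(-1)^{e(\al,\be)}\xi_{\al\cup\be}
\end{equation}
if $\al\cap\be=\emptyset$, the product being zero otherwise. Define
\[
\Omega=\Omega(X)=\sum_{\la\in\D_n}\wt{Q}_\la(X)\,\xi_\la,\qquad
\eta=\sum_{i\gequ1}e_i(X)\,\xi_i,\qquad
\omega=\sum_{i>j\gequ1}\wt{Q}_{i,j}(X)\,\xi_i\xi_j.
\]
The even part of $\Omega$ is $\exp(\omega)$, by the definition of a
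Pfaffian. The odd part is $\eta\exp(\omega)$, by expansion along the
last column, since $\wt{Q}_{i,0}=e_i$. Thus
\begin{equation}
\label{exp}
\Omega=(1+\eta)\exp(\omega).
\end{equation}

We use two $\Q[X,Y]$-linear maps. The first sends a polynomial $g(t)$
of degree less than $n$ to a linear form $[g]\in\Lambda$, and the second
is a functional on $\Lambda$:
\[
[\,t^{n-i}\,]=\xi_i,\qquad\qquad
\langle\,\xi_\la\rangle=\wt{Q}_{\la'}(Y).
\]
Both commute with the $s_i$ and $\partial_i$, and
$\CS_{w_0}=\Delta_n\langle\,\Omega\,\rangle$.

\subsection{Two lemmas}
\label{lemmas}

\begin{lemma}[Sign change]
\label{flip}
Let $a=[(t+x_2)\cdots(t+x_n)]$. Then $s_0\Omega=(1-2x_1a)\,\Omega$,
that is, $\partial_0\Omega=a\,\Omega$.
\end{lemma}

\begin{proof}
Put $b_i=e_i(x_2,\ldots,x_n)$, so that $e_i=b_i+x_1b_{i-1}$ and
$a=\sum b_{i-1}\xi_i=\partial_0\eta$. We have
$\partial_0(e_pe_q)=b_{p-1}b_q+b_pb_{q-1}$. Therefore the sum for
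$\partial_0\wt{Q}_{i,j}$ telescopes, leaving
\[
\partial_0\wt{Q}_{i,j}=b_{i-1}b_j-b_{j-1}b_i=b_{i-1}e_j-b_{j-1}e_i.
\]
This says that $\partial_0\omega=a\eta$. Since $a$ and $\eta$
anticommute and have square zero, (\ref{exp}) gives
\[
s_0\Omega=(1+\eta-2x_1a)(1-2x_1a\eta)\exp(\omega)
=(1-2x_1a)(1+\eta)\exp(\omega).\qedhere
\]
\end{proof}

Let $\delta_p=\partial_{p-1}\cdots\partial_1$, with $\delta_1$ the
identity. This operator is linear over the polynomials symmetric in
$x_1,\ldots,x_p$, so it commutes with multiplication by $\Omega$.

\begin{lemma}[Shift]
\label{shift}
Suppose that $1\lequ m\lequ p\lequ n$. Write
$h=h(x_1,\ldots,x_{p-1})$ for $\Delta_{m-1}$, and let
$h^+=h(x_2,\ldots,x_p)$. Let $g(t)$ have degree less than $p$ and
coefficients symmetric in $x_1,\ldots,x_p$, and let $c$ be its
coefficient of $t^{p-1}$. Then
\begin{align}
\label{sh1}
\delta_p\bigl(g(-x_1)\,h^+\bigr)&=c\,h,\\
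\label{sh2}
\delta_p\bigl(g(-x_1)\,h^+a\bigr)&=h\,[\,g(t)(t+x_{p+1})\cdots(t+x_n)\,].
\end{align}
\end{lemma}

\begin{proof}
For (\ref{sh1}) we may assume, by linearity, that $g$ is a power of
$t$. We claim that $f_i=\delta_i(g(-x_1)h^+)$ has degree at most $p-j$
in $x_j$ for $i\lequ j\lequ p$, and that the coefficient of
$(-x_i)^{p-i}$ in $f_i$ is $c\,h(x_1,\ldots,\widehat{x}_i,\ldots,x_p)$.
The case $i=1$ is clear, and the case $i=p$ is (\ref{sh1}). To pass
from $i$ to $i+1$, read
\[
(x_{i+1}-x_i)f_{i+1}=f_i-s_if_i
\]
as an equation between polynomials in $x_{i+1}$. The right side has
degree at most $p-i$, and only $-s_if_i$ contributes in that degree.
This proves both assertions about $x_{i+1}$, and the degrees in the
later variables do not increase.

For (\ref{sh2}), put $R(t)=(t+x_1)\cdots(t+x_p)$ and
\[
B(u)=\frac{g(u)R(t)-g(t)R(u)}{t-u}=g(t)\,u^{p-1}+\text{lower powers of }u.
\]
Then $B(-x_1)=g(-x_1)(t+x_2)\cdots(t+x_p)$. Apply (\ref{sh1}) to $B$,
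with $t$ as a parameter, and multiply by $(t+x_{p+1})\cdots(t+x_n)$.
\end{proof}

Let $G_m(t)=(y_1-t)\cdots(y_m-t)$.

\begin{prop}
\label{step}
For $1\lequ m\lequ p\lequ n$ we have
\begin{align}
\label{st1}
\delta_m(\Delta_m\Omega)&=\Delta_{m-1}\,\Omega,\\
\label{st2}
\delta_p\,\partial_0(\Delta_m\Omega)&=\Delta_{m-1}\,
[\,G_{m-1}(t)(t+x_{p+1})\cdots(t+x_n)\,]\,\Omega.
\end{align}
\end{prop}

\begin{proof}
We have $\Delta_m=G_{m-1}(x_1)\,h^+$, and $G_{m-1}(-t)$ is monic of
degree $m-1$. So (\ref{sh1}) gives (\ref{st1}). By the Leibniz rule and
Lemma \ref{flip},
\[
\partial_0(\Delta_m\Omega)=\bigl(\partial_0G_{m-1}(x_1)\bigr)h^+\,\Omega
+G_{m-1}(-x_1)\,h^+a\,\Omega.
\]
As $\partial_0G_{m-1}(x_1)$ has degree less than $p-1$, the operator
$\delta_p$ kills the first term, by (\ref{sh1}). Its value on the
second is given by (\ref{sh2}).
\end{proof}

\subsection{Main theorems}
\label{mts}
For $1\lequ r\lequ n$ let
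\[
\theta_r=[G_{n-r}]=\sum_{i=r}^n(-1)^{n-i}e_{i-r}(Y_{n-r})\,\xi_i.
\]
Equation (\ref{KTC}) below is \cite[Theorem 1]{KT}.

\begin{thm}[Maximal Grassmannian]
\label{mgras}
Let $\la\in\D_n$ and $k=\ell(\la')$. Then
\begin{equation}
\label{wedge}
\CS_{w_\la}(X,Y)=\langle\,\theta_{\la'_k}\cdots\theta_{\la'_1}\,\Omega\,\rangle.
\end{equation}
Explicitly, $\CS_{w_\la}(X,Y)$ is the polynomial
\begin{equation}
\label{KTC}
(-1)^{e(\la)+|\la'|}\sum_{\al,\be}(-1)^{e(\al,\be)+|\be|}\,
\wt{Q}_\al(X)\,\wt{Q}_{(\al\cup\be)'}(Y)\,
\det\bigl(e_{\be_i-\la'_j}(Y_{n-\la'_j})\bigr)_{1\lequ i,j\lequ k},
\end{equation}
summed over the disjoint pairs $\al,\be\in\D_n$ with $\ell(\be)=k$ and
$\be\supset\la'$.
\end{thm}

\begin{proof}
We sort $w_0$ into $w_\la$ in $n$ steps. Before step $r$ the signed
permutation will be
\[
w=(\ov{r},\ov{r+1},\ldots,\ov{n},\,v_1,\ldots,v_{r-1}),
\]
where $v_1<\cdots<v_{r-1}$ are the entries of $w_\la$ of absolute value
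less than $r$. Put $m=n+1-r$. If $r$ is a part of $\la$, move $\ov{r}$
to position $m$. If not, remove its bar and move it to position $n$.
Every simple reflection used here lowers the length. By (\ref{rec}),
step $r$ applies $\delta_m$ to $\CS_w$ in the first case, and
$\delta_n\partial_0$ in the second.

Suppose that $\CS_w=\Delta_m\langle\zeta\,\Omega\rangle$ with
$\zeta\in\Lambda$ independent of $X$, as is true for $r=1$ with
$\zeta=1$. By Proposition \ref{step}, step $r$ turns this into
$\Delta_{m-1}\langle\zeta\,\Omega\rangle$ in the first case, and into
$\Delta_{m-1}\langle\zeta\,\theta_r\,\Omega\rangle$ in the second. After
$n$ steps we arrive at (\ref{wedge}).

The coefficients of a product of linear forms are minors, so
\[
\theta_{\la'_k}\cdots\theta_{\la'_1}=(-1)^{nk-\binom k2}
\sum_{\ell(\be)=k}(-1)^{|\be|}
\det\bigl(e_{\be_i-\la'_j}(Y_{n-\la'_j})\bigr)\,\xi_\be.
\]
Only $\be\supset\la'$ can occur, because $\theta_r$ involves only the
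$\xi_i$ with $i\gequ r$. Moreover
\[
e(\la)+|\la'|=\binom{n+1}{2}-\binom{n-k+1}{2}=nk-\binom k2.
\]
Multiplying by $\Omega$ and using (\ref{sign}), we obtain (\ref{KTC}).
\end{proof}

Let $\om_0=(n,\ldots,1)$. With our sign convention, the type $A$ double
Schubert polynomials $\AS_\om(X,Y)$, $\om\in S_n$, are determined by
$\AS_{\om_0}=\prod_{i+j\lequ n}(x_i-y_j)$ and the rule
$\AS_{\om s_i}=-\partial_i\AS_\om$ for $\ell(\om s_i)<\ell(\om)$. The
next result is \cite[Theorem 2]{KT}.

\begin{thm}[Positivity]
\label{posit}
If $\om\in S_n$, then
$\CS_\om(X,Y)=\AS_{\om_0\om\om_0}(\om_0X,-Y)$.
\end{thm}

\begin{proof}
Since $\partial_i\om_0=-\om_0\partial_{n-i}$ for $i\gequ1$, both sides
obey (\ref{rec}). It is therefore enough to treat $\om=\om_0$, where the
claim is that $\CS_{\om_0}=\prod_{i>j}(x_i+y_j)$.

To pass from $w_0$ to $\om_0$, remove the bar from the first entry and
move that entry to position $m$, for $m=n,\ldots,1$. By (\ref{st2})
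with $p=m$, this step contributes the linear form $[P_m]$, where
$P_m(t)=G_{m-1}(t)\prod_{i>m}(t+x_i)$. The later steps involve none of
the variables in $P_m$. Hence
\[
\CS_{\om_0}=\langle\,[P_n]\cdots[P_1]\,\Omega\,\rangle=\det(c_{mi}),
\qquad\text{where }\ P_m=\textstyle\sum_ic_{mi}t^{n-i}.
\]
The matrix $(P_m(y_j))$ is triangular, and it is the product of
$(c_{mi})$ with a Vandermonde matrix. Thus
\[
\det(c_{mi})\prod_{j<m}(y_j-y_m)=\prod_mP_m(y_m)
=\prod_{j<m}(y_j-y_m)\prod_{i>m}(x_i+y_m).\qedhere
\]
\end{proof}

\noindent
The last determinant is a well known one; compare \cite[Lemma 3]{Kr}.

\subsection{Example}
Take $n=3$ and $\la=(2)$, so that $\la'=(3,1)$. The three steps are
\[
(\ov1,\ov2,\ov3)\xrightarrow{\ \delta_3\partial_0\ }
(\ov2,\ov3,1)\xrightarrow{\ \delta_2\ }
(\ov3,\ov2,1)\xrightarrow{\ \delta_3\partial_0\ }(\ov2,1,3).
\]
Here $\theta_1\theta_3=(y_1+y_2)\xi_3\xi_2-\xi_3\xi_1$, and
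(\ref{wedge}) reads
\begin{align*}
\CS_{(\ov2,1,3)}&=(y_1+y_2)\bigl(e_1(Y)+e_1(X)\bigr)-e_2(Y)+e_2(X)\\
&=e_2(X)+e_1(X)(y_1+y_2)+y_1^2+y_1y_2+y_2^2.
\end{align*}

\subsection{A further property}
The link with geometry is the following part of
\cite[Proposition 4]{KT}, which is deduced there from \cite{LP1}. It too
is a consequence of Lemma \ref{flip}.

\begin{prop}[Vanishing]
\label{vanish}
The polynomial $\CS_{w_0}(X,Y)$ vanishes when $X$ is set equal to any
signed permutation of $Y$ other than $(y_n,\ldots,y_1)$.
\end{prop}

\begin{proof}
By (\ref{exp}) we have $\Omega^{-1}=(1-\eta)\exp(-\omega)$. So the
coefficient of $\xi_\mu$ in $\Omega(-Y)^{-1}$ is
$(-1)^{|\mu|+\lceil\ell(\mu)/2\rceil}\wt{Q}_\mu(Y)
=(-1)^{e(\mu)}\wt{Q}_\mu(Y)$. In view of (\ref{sign}), $\wt{Q}(X,Y)$ is
the coefficient of $\xi_{\rho_n}$ in $\Omega(X)\,\Omega(-Y)^{-1}$.

By Lemma \ref{flip} and symmetry, changing the sign of any one variable
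multiplies $\Omega$ on the left by $1$ plus a linear form. If $X$ is
obtained from $-Y$ by a permutation and $d$ sign changes, then
$\Omega(X)\,\Omega(-Y)^{-1}$ is a product of $d$ such factors, and has
exterior degree at most $d$. Hence $\wt{Q}(X,Y)=0$ unless $d=n$. In the
remaining case $x_i=y_{\sigma(i)}$ for some $\sigma\in S_n$, and
$\Delta_n\neq0$ forces $\sigma(i)>n-i$ for all $i$, that is,
$\sigma=\om_0$.
\end{proof}

\section{Symplectic degeneracy loci}
\label{dl}

\subsection{The representation theorem}
Consider a symplectic bundle $V$ of rank $2n$ on a variety $\X$, with
isotropic flags $E_1\subset\cdots\subset E_n=E$ and
$F_1\subset\cdots\subset F_n=F$, indexed by rank. Put
$F_{n+i}=F_{n-i}^\perp$ and
\[
x_i=-c_1(E_{n+1-i}/E_{n-i}),\qquad y_i=-c_1(F_i/F_{i-1}).
\]
Given $w\in W_n$, let $\phi_w(i)$ equal $n+1-w_{n+1-i}$ if
$w_{n+1-i}>0$, and $n-w_{n+1-i}$ otherwise. The locus $\X_w\subset\X$ is
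cut out by the conditions
\[
\dim(E_r\cap F_s)\gequ\#\{i\lequ r\mid\phi_w(i)>2n-s\}
\qquad(1\lequ r\lequ n,\ 1\lequ s\lequ2n),
\]
with the scheme structure pulled back from the Schubert variety in the
isotropic flag bundle of $V$.

The universal case takes place on the variety $\cF$ of complete
isotropic flags $E_\bullet$ in a symplectic vector space, with
$F_\bullet$ a flag fixed by a maximal torus $T$. There the loci are
Schubert varieties, with classes $\sigma_w$ in the equivariant Chow ring
$CH_T(\cF)$. In particular $\sigma_1=1$, and $\sigma_{w_0}$ is the class
of the point $F_\bullet$. We need three general facts, none of which
involves a formula for these classes.

\medskip
\noindent
(a) The $\partial_i$ descend to $\Z[Y]$-linear operators on $CH_T(\cF)$,
and $\partial_i\sigma_w=\sigma_{ws_i}$ when $\ell(ws_i)<\ell(w)$
\cite{BGG} \cite{D} \cite{F} \cite{Br}.

\smallskip
\noindent
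(b) A class in $CH_T(\cF)$ is determined by its restrictions to the
$T$-fixed points \cite{Br}. These restrictions send $X$ to the various
signed permutations of $Y$, and the one at $F_\bullet$ sends $X$ to
$(y_n,\ldots,y_1)$.

\smallskip
\noindent
(c) If $\X$ is Cohen--Macaulay and $\X_w$ has pure codimension
$\ell(w)$, then any polynomial in $X$ and $Y$ which represents
$\sigma_w$ also represents $[\X_w]$ \cite{F} \cite{Gra}
\cite[Appendix A]{FP}.

\medskip
We can now prove \cite[Theorem 3]{KT}. Recognizing the top class by its
specializations is the method of Graham \cite{Gra}.

\begin{thm}[Locus Representation]
\label{locus}
Under the hypotheses of \emph{(c)}, the polynomial $\CS_w(X,Y)$
represents $[\X_w]$ in $CH^{\ell(w)}(\X)$.
\end{thm}

\begin{proof}
By (a) and (c) it suffices to show that $\CS_{w_0}=\sigma_{w_0}$ in
$CH_T(\cF)$. Both classes vanish at every fixed point other than
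$F_\bullet$, the first by Proposition \ref{vanish}. Let $u,v\in\Z[Y]$ be
their respective restrictions to $F_\bullet$. Then
$v\,\CS_{w_0}=u\,\sigma_{w_0}$, by (b). Apply $\partial_{w_0}$ to this
equation. As $\CS_1=1$ by Theorem \ref{mgras}, we get $v=u$, and (b)
finishes the proof.
\end{proof}

\subsection{Lagrangian degeneracy loci}
For $\la\in\D_n$, the scheme $\X_\la=\X_{w_\la}$ is the locus where
$\dim(E\cap F_{n+1-\la_i})\gequ i$ for $1\lequ i\lequ\ell(\la)$. The
Chern roots of $E^*$ and $F_m^*$ are $X$ and $Y_m$. Theorems
\ref{mgras} and \ref{locus} therefore give \cite[Corollary 4]{KT}.

\begin{cor}[Lagrangian Degeneracy Loci]
If $\X$ is Cohen--Macaulay and $\X_\la$ has pure codimension $|\la|$,
then
\[
[\X_\la]=(-1)^{e(\la)+|\la'|}\sum_{\al,\be}(-1)^{e(\al,\be)+|\be|}\,
\wt{Q}_\al(E^*)\,\wt{Q}_{(\al\cup\be)'}(F^*)\,
\det\bigl(c_{\be_i-\la'_j}(F^*_{n-\la'_j})\bigr)
\]
in $CH^{|\la|}(\X)$, with $\al$ and $\be$ as in Theorem \ref{mgras}.
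\end{cor}

\section{Orthogonal Schubert polynomials and degeneracy loci}
\label{orth}

\noindent
For the orthogonal groups one uses
$\wt{P}_\la=2^{-\ell(\la)}\wt{Q}_\la$ in place of $\wt{Q}_\la$.

\subsection{Type $B$}
The polynomials $\BS_w$ of \cite{KT} are built from
$\BS_{w_0}=2^{-n}\CS_{w_0}$ with $2\partial_0$ in the role of
$\partial_0$. Hence $\BS_w=2^{-s}\CS_w$, where $s$ is the number of
negative entries of $w$. Every term of (\ref{KTC}) has
$\ell(\al)+\ell((\al\cup\be)')=\ell(\la)$. It follows that
$\BS_{w_\la}$ is given by (\ref{KTC}) with $\wt{P}$ in place of
$\wt{Q}$, and that $\BS_\om=\CS_\om$ for $\om\in S_n$. These are
\cite[Theorems 4 and 5]{KT}.

\subsection{Type $D$}
Assume that $n\gequ2$. From now on $\mu'$ denotes $\rho_{n-1}\ssm\mu$.
The Weyl group $\wt{W}_n\subset W_n$ consists of the signed permutations
with an even number of negative entries. Its simple reflections are
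$s_\Box=s_0s_1s_0$ and $s_1,\ldots,s_{n-1}$, and its longest element is
$\wt{w}_0=(\pm1,\ov2,\ldots,\ov{n})$. Right multiplication by $s_\Box$
lowers the length exactly when $w_1+w_2<0$. The polynomials $\DS_w$ of
\cite{KT} are defined by the analogue of (\ref{rec}), with
\[
\partial_\Box=s_0\,\partial_1\,s_0
\qquad\text{and}\qquad
\DS_{\wt{w}_0}=\Delta_n\sum_{\mu\in\D_{n-1}}\wt{P}_\mu(X)\wt{P}_{\mu'}(Y).
\]
For $\la\in\D_{n-1}$, let $w_\la$ be the increasing element of
$\wt{W}_n$ whose entries less than $-1$ are the $\ov{\la_i+1}$.

\begin{thm}[Maximal Grassmannian]
\label{mgrasD}
Let $\la\in\D_{n-1}$. Let $\nu=(\nu_1,\ldots,\nu_k)$ be $\la'$, with a
zero appended if $\ell(\la')$ is odd. Then $\DS_{w_\la}(X,Y)$ is the
polynomial
\[
(-1)^{(n-1)k-\binom k2}\sum_{\al,\be}(-1)^{e(\al,\be)+|\be|}\,
\wt{P}_\al(X)\,\wt{P}_{(\al\cup\be)'}(Y)\,
\det\bigl(e_{\be_i-\nu_j}(Y_{n-1-\nu_j})\bigr)_{1\lequ i,j\lequ k},
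\]
summed over $\al\in\D_{n-1}$ and the sequences
$n>\be_1>\cdots>\be_k\gequ0$ disjoint from $\al$ with $\be\supset\nu$.
A zero term of $\be$ is counted in $e(\al,\be)$.

If $\ell(\la')$ is odd, the formula also holds with $\nu=\la'$ and
$k=\ell(\la')$, provided that $\wt{P}_{(\al\cup\be)'}$ is evaluated at
$\wt{Y}=(y_1,\ldots,y_{n-1},-y_n)$.
\end{thm}

The exponent $(n-1)k-\binom k2$ equals $e(\la)+|\la'|$ when $\nu=\la'$,
and $e(\la)+\ell(\la)+|\la'|$ when a zero is appended. So the two
assertions are \cite[Theorems 7 and 10]{KT}.

\begin{proof}
Extend $\DS_w$ to all $w\in W_n$ by the rule $\DS_{ws_0}=s_0\DS_w$. We
have $\partial_1s_0=s_0\partial_\Box$, and $s_0$ commutes with
$\partial_i$ for $i\gequ2$. Hence $\DS_{ws_i}=\partial_i\DS_w$ for every
$w\in W_n$ with $w_i>w_{i+1}$. We may thus sort $\wt{w}_0$ into $w_\la$
as in Theorem \ref{mgras}, using $s_0$ instead of $\partial_0$. The
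number of sign changes is even, so step $r$ changes a sign exactly when
$r-1$ is a term of $\nu$.

Adjoin to $\Lambda$ one more exterior generator $\xi_0=[\,t^n]$. Let
$\langle\ \rangle_D$ be the functional which kills all multiples of
$\xi_n$ and satisfies
\[
\langle\,\xi_\mu\rangle_D=2\,\langle\,\xi_\mu\xi_0\rangle_D
=2^{1-n}\wt{Q}_{\mu'}(Y)\qquad(\mu\in\D_{n-1}).
\]
Then $\DS_{\wt{w}_0}=\Delta_n\langle\,\Omega\,\rangle_D$. The steps
without a sign change are covered by (\ref{st1}). For the others, let
$g=G_{m-1}$, let $c$ be its coefficient of $t^{n-1}$, and put
$H(t)=tg(t)-c\prod_{i=1}^n(t+x_i)$. Then $\deg H<n$ and
$H(-x_1)=-x_1g(-x_1)$, so Lemmas \ref{flip} and \ref{shift} give
\begin{align*}
\delta_ns_0(\Delta_m\Omega)
&=\delta_n\bigl(g(-x_1)h^++2H(-x_1)h^+a\bigr)\,\Omega\\
&=\Delta_{m-1}\bigl(2\,[tg]+c\,(1-2\eta-2\xi_0)\bigr)\,\Omega.
\end{align*}
Here $c=0$ except at the first step. At that step we may still discard
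the term with $c$, because $\langle\ \rangle_D$ kills
$(1-2\eta-2\xi_0)\,\Omega=(1-\eta)\exp(\omega)(1-2\xi_0)$. We conclude
that
\begin{equation}
\label{wedgeD}
\DS_{w_\la}=2^k\,\langle\,\vartheta_{\nu_k}\cdots\vartheta_{\nu_1}\,
\Omega\,\rangle_D,
\end{equation}
where
\[
\vartheta_j=[\,t\,G_{n-1-j}]
=\sum_{i=j}^{n-1}(-1)^{n-1-i}e_{i-j}(Y_{n-1-j})\,\xi_i.
\]
Expand (\ref{wedgeD}) as in Theorem \ref{mgras}. If $\be$ has $q$
positive terms, its summand carries the factor $2^{1-n+q}$, while
$\ell(\al)+\ell((\al\cup\be)')=n-1-q$. This factor converts the two
$\wt{Q}$'s into $\wt{P}$'s, and the first assertion follows.

For the second, take $\mu\in\D_{n-1}$. By (\ref{sign}),
\[
2^n\langle\,\vartheta_0\,\xi_{\mu'}\rangle_D=(-1)^{\ell(\mu)}\wt{Q}_\mu(Y)
+2\sum_p(-1)^{p-1}e_{\mu_p}(Y_{n-1})\,\wt{Q}_{\mu\ssm\mu_p}(Y).
\]
Since $(1-2\eta)\,\Omega=(1-\eta)\exp(\omega)$, this is the coefficient
of $\xi_\mu$ in
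\[
\Bigl(1-2\sum_{i\gequ1}\bigl(e_i(Y)-e_i(Y_{n-1})\bigr)\xi_i\Bigr)\,\Omega(Y),
\]
which equals $\Omega(\wt{Y})$ by Lemma \ref{flip}. Thus the factor
$2\vartheta_0$ may be deleted from (\ref{wedgeD}) if $Y$ is replaced by
$\wt{Y}$ in the definition of $\langle\ \rangle_D$. Now expand as
before.
\end{proof}

\subsection{Orthogonal loci}
Once $2$ is inverted, facts (a)--(c) hold for the orthogonal flag
varieties, where in type $D$ the fixed points correspond to $\wt{W}_n$.
Apart from these facts, the proof of Theorem \ref{locus} used only
Proposition \ref{vanish} and the equation $\CS_1=1$. Both carry over to
type $B$ at once. In type $D$, Theorem \ref{mgrasD} gives $\DS_1=1$.
Moreover $2^{n-1}\DS_{\wt{w}_0}/\Delta_n$ is the coefficient of
$\xi_{\rho_{n-1}}$ in $\Omega(X)\,\Omega(-Y)^{-1}$. In the notation of
the proof of Proposition \ref{vanish}, this coefficient is zero for
$d\lequ n-2$, and $d\equiv n\pmod 2$ at every fixed point. So the
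vanishing property holds here too. Consequently $\BS_w$ and $\DS_w$
represent the orthogonal degeneracy loci of \cite[Section 3]{KT} in the
Chow groups with $2$ inverted.

\end{document}
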